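\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb, enumitem, booktabs}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\ML}{ML}

\title{Accelerated Runners and the Amended Loneliness Spectrum Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\norm{x}$ for the distance from $x$ to $\mathbb{Z}$. The maximum loneliness of a set $V$ of $n$ positive integer speeds is
$$\ML(V)=\max_{t\in\mathbb{R}}\min_{v\in V}\norm{vt}.$$
Kravitz conjectured that every value below $1/n$ equals $s/(ns+1)$ for some $s$. Fan and Sun refuted this for $n=4$ and conjectured instead the form $s/(ns+k)$ with $k\le n$. The values are now known for $n\le7$, and there $k\le3$. We disprove Kravitz's conjecture for every $n\ge7$ with $n\equiv1\pmod 6$, and we show that every $k$ occurs, with $k$ as large as $(\frac12-o(1))\log n$. We then prove the amended conjecture for all large $n$ whenever all but $\gamma n$ of the speeds lie in a progression $\{d,2d,\ldots,2nd\}$. Here $\gamma>0$ is absolute, and the remaining speeds are arbitrary. For these sets we determine the values below $1/n$ exactly and obtain the optimal bound $k\le(\frac12+o(1))\log n$.
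\end{abstract}

\maketitle

\section{Introduction}

Suppose that $n$ runners leave the origin of the circular track $\mathbb{R}/\mathbb{Z}$ together, and that their speeds form a set $V$ of $n$ positive numbers. The Lonely Runner Problem asks how far from the origin they can all be at one moment. With $\norm{x}$ denoting the distance from $x$ to $\mathbb{Z}$, this distance is
$$\ML(V)=\sup_{t\in\mathbb{R}}\min_{v\in V}\norm{vt}.$$
All our speeds are rational, so the supremum is attained.

\begin{conj}[Wills \cite{wills}, Cusick \cite{cusick}]\label{lrc}
Every set $V$ of $n$ positive integers has $\ML(V)\ge1/(n+1)$.
\end{conj}

Equality holds for $[n]=\{1,\ldots,n\}$. Goddyn and Wong \cite{gw} found many more cases of equality by \emph{accelerating} a runner, that is, by replacing a speed $r\in[n]$ with a multiple $mr$. Kravitz proposed to describe all values of $\ML$ below $1/n$. He proved the following statement for $n\le3$.

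\begin{conj}[Loneliness Spectrum Conjecture \cite{kravitz}]\label{con1}
If $V$ is a set of $n$ positive integers with $\ML(V)<1/n$, then $\ML(V)=s/(ns+1)$ for some $s\in\mathbb{N}$.
\end{conj}

Fan and Sun \cite{fansun} gave infinitely many counterexamples for $n=4$, as well as examples for $n=6$ and $n=7$. They suggested a replacement, and proved it for four speeds of which two have a common factor of at least $3$.

\begin{conj}[Amended Loneliness Spectrum Conjecture \cite{fansun}]\label{con2}
If $V$ is a set of $n$ positive integers with $\ML(V)<1/n$, then $\ML(V)=s/(ns+k)$ for some $s,k\in\mathbb{N}$ with $k\le n$.
\end{conj}

Their computations also led them to conjecture that one can take $k\le n/2$. When a value is written as $s/(ns+k)$ in lowest terms, we call $k$ its \emph{excess}. Three lines of work bear on these conjectures.

\begin{itemize}
\item \emph{Small $n$.} Building on Giri and Kravitz \cite{giri}, Jain and Kravitz \cite{jain} found the values below $1/n$ for $n=4$ up to finitely many exceptions, and Cordella \cite{cordella} did the same for $n=5,6$. Yi, Gill, Kim and Bu \cite{yi} give complete computer-assisted classifications for $4\le n\le7$; their paper also describes Bonfioli's work on four and five speeds. Conjecture \ref{con2} holds in these cases, with excess at most $3$. As far as we know, no larger excess had been found, and Conjecture \ref{con1} was known to fail only for $n=4,6,7$.
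\item \emph{Modifications of $[n]$.} Zhang \cite{zhang} classified the sets with $\ML=1/(n+1)$ that differ from $[n]$ in one entry. He showed that the new speed can be as large as $(\frac12+o(1))n\log n$, and no larger.
\item \emph{Small speeds.} Following Tao \cite{tao}, Bohman and Peng \cite{bp}, and Pomerance \cite{pomerance}, Dumitru and Nacu \cite{dn} proved Conjecture \ref{lrc} for large $n$ when every speed is at most $(2+\epsilon)n$. See \cite{refl} for related work on the cases of equality.
\end{itemize}

We take up both halves of the work of Fan and Sun, the counterexamples and the proof of the amended conjecture under a divisibility hypothesis, for a growing number of runners. The two halves turn out to match exactly. We do not prove Conjecture \ref{con2} for all sets of speeds, which would imply Conjecture \ref{lrc} (see Section \ref{secend}).

\section{Main Results}

\begin{define}
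Fix $n\ge2$. For $r\in[n]$, let $c(r)$ be the least integer greater than $n-r$ that is coprime to $r$. Put
$$\A_n=\left\{\frac{m}{mr+c(r)}\ :\ r\in[n],\ m\in\mathbb{N},\ m(n-r)<c(r)\le m(n-r+1)\right\},$$
and let $K_n$ be the largest excess of an element of $\A_n$.
\end{define}

The choice $r=n$ gives Kravitz's values $m/(nm+1)$. The other choices give finitely many values, all in $[1/(n+1),1/n)$. In Section \ref{secex} we show that each element of $\A_n$ is attained by one acceleration.

\begin{theorem}\label{thmA}
Let $n\ge2$, $r\in[n]$ and $m\in\mathbb{N}$, and suppose that $k=c(r)-m(n-r)$ satisfies $1\le k\le m$. Then $\gcd(m,k)=1$, and $V=([n]\setminus\{r\})\cup\{mr\}$ is a set of $n$ speeds with
$$\ML(V)=\frac{m}{mr+c(r)}=\frac{m}{nm+k}.$$
\end{theorem}

Consequently no bound on $k$ that is independent of $n$ can repair Conjecture \ref{con1}.

\begin{cor}\label{corA}
The following statements hold.
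\begin{enumerate}[label=(\roman*)]
\item Let $n\ge3$, and let $p$ be the least prime not dividing $n-1$. Every excess $1\le k\le p/2$ occurs in $\A_n$. In particular, Conjecture \ref{con1} fails for all $n\ge7$ with $n\equiv1\pmod6$.
\item For all coprime $1\le k\le s$, there are infinitely many $n$ with $s/(ns+k)\in\A_n$.
\item We have $\limsup_{n\to\infty}K_n/\log n=1/2$.
\item The set of $n$ with $K_n\ge2$ has lower density at least $1/6$ and upper density less than $1/5$.
\end{enumerate}
\end{cor}

Our main theorem is a converse, proved in Sections \ref{secstr} and \ref{secval}.

\begin{theorem}\label{thmB}
There are absolute constants $\gamma>0$ and $n_0$ with the following property. Let $V$ be a set of $n\ge n_0$ positive integers. Suppose that, for some $d\in\mathbb{N}$, at most $\gamma n$ elements of $V$ lie outside $\{d,2d,\ldots,2nd\}$. Then
$$\ML(V)\in\A_n\quad\text{or}\quad\ML(V)\ge\frac1n.$$
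\end{theorem}

Nothing is assumed about the size or the arithmetic of the exceptional speeds. The sets in Theorem \ref{thmA} satisfy the hypothesis once $\gamma n\ge1$. So, for large $n$, the values below $1/n$ in this class form exactly the set $\A_n$, and Corollary \ref{corA} gives the following.

\begin{cor}
For large $n$, the sets in Theorem \ref{thmB} satisfy Conjectures \ref{lrc} and \ref{con2}, and the excess is at most $(\frac12+o(1))\log n$. The constant $\frac12$ is optimal. They all satisfy Conjecture \ref{con1} if and only if $K_n=1$, which happens for a set of $n$ of lower density greater than $4/5$.
\end{cor}

The class contains every $V$ with $\max V\le(2+\gamma)n$, so the statement about Conjecture \ref{lrc} extends the main theorem of \cite{dn}. The largest step in the proof is a rigidity theorem for the sets themselves.

\begin{theorem}\label{thmC}
There is an absolute constant $\gamma_0>0$ such that the following holds for all large $n$. Put $T=4n^{1/4}$. Let $V$ be a set of $n$ positive rationals with $|V\setminus[n]|\le\gamma_0n$ and $\ML(V)<1/n$. Then
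$$V=\{m_rr:r\in[n]\}$$
for positive integers $m_r$ such that $m_r=1$ for $r\le n-T$, and $m_r<T$ for $r<n$.
\end{theorem}

We pass from the hypothesis of Theorem \ref{thmB} to that of Theorem \ref{thmC} with the stability theorem of Dumitru and Nacu, stated below as Theorem \ref{thmDN}. The plan of combining stability with a local argument that pairs missing speeds with their multiples is also theirs. Their local result \cite[Theorem 1.3]{dn} requires all speeds to be at most $7(n+1)/3$ and concludes that $\ML\ge1/(n+1)$. Ours allows arbitrary new speeds and leads to the exact value.

\section{Preliminaries}

We use freely that $\ML$ does not change when all speeds are multiplied by the same positive number. When a speed $r\in[n]$ is under discussion, we write $j=n-r$, and likewise $j'=n-r'$. The interval $(j,n]$ contains one integer from each class modulo $r$, so $c(r)\le n$.

Our first lemma locates times that become lonely when $r$ is deleted from $[n]$. Such descriptions underlie \cite{gw}; a complete one appears in \cite[Section 2]{zhang}.

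\begin{lemma}[Gaps]\label{gap}
Let $n\le L\le n+1$ and $r\in[n]$. Let $a,c$ be integers with $j<c\le n$ and $ac\equiv-1\pmod r$. Let $0<\sigma\le(L-r)/c$, and suppose that $r>n/2$ or $\sigma\ge1/2$. Then at the time
$$t=\frac ar+\frac{\sigma}{rL}$$
we have $\norm{vt}\ge1/L$ for every $v\in[n]\setminus\{r\}$.
\end{lemma}

\begin{proof}
Note that $\sigma\le(j+1)/c\le1$, so $0<v\sigma/L\le1$. Choose $i\in[r]$ with $v\equiv ic\pmod r$. Then $vt$ is congruent modulo $1$ to $y=(v\sigma/L-i)/r$. We show that $-1+1/L\le y\le-1/L$.

If $i\ge2$, then $y\le-1/r\le-1/L$. If $i=1$, then $v\le c$ because $c+r>n$. Hence $v\sigma\le L-r$, and again $y\le-1/L$.

If $i<r$, then $y\ge-1+1/r\ge-1+1/L$. If $i=r$, then $v$ is a multiple of $r$ with $2r\le v\le n$. Hence $\sigma\ge1/2$, and again $y\ge-1+1/L$.
\end{proof}

\subsection{Counting coprime integers}
Implied constants are absolute throughout. By inclusion--exclusion, a half-open interval of length $H$ contains $H\varphi(q)/q+O(2^{\omega(q)})$ integers coprime to $q$. For $q\le n^2$ we have $2^{\omega(q)}=n^{o(1)}$ and $\varphi(q)/q\gg1/\log n$. Thus, for large $n$ and any real $y$,
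\begin{equation}\label{sieve}
\#\{c\in(y,y+H]:\gcd(c,q)=1\}\ge\frac{H\varphi(q)}{2q}\qquad(q\le n^2,\ H\ge n^{1/30}).
\end{equation}
For $r\in[n]$ define
$$\psi(r)=(n-r)\frac{\varphi(r)}{r}.$$
A standard second moment estimate shows that $\psi$ is rarely small.

\begin{lemma}\label{psi}
Let $n$ be large, $J\ge n^{1/20}$ and $U>0$. There are $O(U^2/J)$ integers $r\in[n]$ with $n-r>J$ and $\psi(r)\le U$. In particular, if $U\ge n^{1/20}$, there are $O(U)$ integers $r\in[n]$ with $\psi(r)\le U$.
\end{lemma}

\begin{proof}
We have $r/\varphi(r)\ll\sum_{e\mid r}1/e$. By the divisor bound, the terms with $e>E=n^{1/50}$ contribute at most $1$, so $r/\varphi(r)\ll\sum_{e\mid r,\,e\le E}1/e$. Summing over $r\in[n]$ with $J<n-r\le2J$ gives
$$\sum_r\left(\frac r{\varphi(r)}\right)^2\ll\sum_{e,f\le E}\frac1{ef}\left(\frac{J}{\operatorname{lcm}(e,f)}+1\right)\ll J.$$
If such an $r$ has $\psi(r)\le U$, then $r/\varphi(r)\ge J/U$. So there are $O(U^2/J)$ of them. Summing this bound for $J,2J,4J,\ldots$ proves the first claim. For the second, take $J=U$.
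\end{proof}

We also use the inequality of Heilbronn and Rohrbach \cite{heilbronn,rohrbach}: the integers divisible by none of $q_1,\ldots,q_h$ have density at least $\prod_i(1-1/q_i)$.

\section{Achieving every excess}\label{secex}

\begin{proof}[Proof of Theorem \ref{thmA}]
If $m=1$, then $k=1$ and $V=[n]$, and the result is classical. Let $m\ge2$. Then $2j<c(r)\le n$, so $r>n/2$. Hence $mr>n$ and $|V|=n$. Put
$$L=r+\frac{c(r)}{m}=n+\frac km\le n+1.$$
Apply Lemma \ref{gap} with $c=c(r)$ and $\sigma=1/m$. At the resulting time we also have $mrt\equiv1/L\pmod1$, so $\ML(V)\ge1/L$.

For the upper bound, place an arbitrary $t$ between consecutive Farey fractions $a/u\le t\le a'/u'$ of order $n$. Their denominators are coprime and satisfy $u+u'>n$. The nonnegative numbers $\alpha=ut-a$ and $\beta=a'-u't$ satisfy
$$u'\alpha+u\beta=1.$$
If $r\notin\{u,u'\}$, then $u,u'\in V$ and $\min(\alpha,\beta)\le1/(n+1)\le1/L$. Otherwise we may assume by symmetry that $u=r$. Then $u'\in V$ and $u'\ge c(r)$, so
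$$1=\frac{u'}m\cdot m\alpha+r\beta\ge L\min(m\alpha,\beta)\ge L\min(\norm{mrt},\norm{u't}).$$
This proves that $\ML(V)=1/L$.

If $j=0$, then $k=1$. If $j\ge1$, each prime dividing $m$ has a power in $(j,mj]$. That power is less than $c(r)$, so the prime divides $r$ and does not divide $c(r)$. Hence $\gcd(m,k)=\gcd(m,c(r))=1$.
\end{proof}

Table \ref{tab} lists some instances. Its first row appears in \cite{fansun}. Part (iii) below uses primorials in the same way as Zhang's bound on the accelerated speed \cite{zhang}.

\begin{table}[h]
\centering
\begin{tabular}{@{}cccc@{}}
\toprule
$n$ & $r\to mr$ & $\ML$ & Excess\\
\midrule
$7$ & $6\to18$ & $3/23$ & $2$\\
$13$ & $12\to36$ & $3/41$ & $2$\\
$31$ & $30\to120$ & $4/127$ & $3$\\
$211$ & $210\to1470$ & $7/1481$ & $4$\\
$211$ & $210\to1260$ & $6/1271$ & $5$\\
$212$ & $210\to840$ & $4/851$ & $3$\\
\bottomrule
\end{tabular}
\caption{Counterexamples to Conjecture \ref{con1} from Theorem \ref{thmA}.}\label{tab}
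\end{table}

\begin{proof}[Proof of Corollary \ref{corA}]
(i) We have $c(n-1)=p$. Take $r=n-1$ and $m=p-k$. If $6\mid n-1$, then $p\ge5$ and $k=2$ is allowed.

(ii) By Dirichlet's theorem, some $j\ge1$ makes $c=sj+k$ prime. Let $r$ be divisible by every prime below $c$ but not by $c$. For $n=r+j$ we have $c(r)=c$, and we take $m=s$.

(iii) Let $n-1$ be the product of the primes below $p$. Then $\log n\sim p$ by the prime number theorem, and $K_n\ge(p-1)/2$ by (i).

Conversely, suppose that $(r,m)$ gives an excess $k\ge2$. Then $j\ge1$ and $m\ge2$, so $c(r)>2j$. All primes strictly between $j$ and $c(r)$ divide $r$, so the prime number theorem gives $c(r)-j\le(1+o(1))\log n$. Since $k\le m$, we have $k(j+1)\le c(r)$. Therefore
$$k\le1+\frac{c(r)-j}{2}\le\left(\frac12+o(1)\right)\log n.$$

(iv) The lower bound follows from (i). If $(r,m)$ gives an excess $k\ge2$, then $j\ge1$, and $m\ge3$ because $\gcd(m,k)=1$. Thus $c(r)\ge3j+2$. So $n-j$ is a positive multiple of the product $Q_j$ of the primes that have a power in $(j,3j+1]$.

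We have $Q_1=6$ and $Q_2=Q_3=210$. For $j\ge4$ the interval contains at least three primes. This is immediate for $j=4,5$, and otherwise follows from Ramanujan's bound $\pi(x)-\pi(x/2)\ge3$ for $x\ge17$ \cite{ramanujan}. Hence $Q_j\ge6(j+1)^3$ for $j\ge4$, and the upper density is at most
$$\sum_{j\ge1}\frac1{Q_j}\le\frac16+\frac2{210}+\frac1{192}<\frac15.\qedhere$$
\end{proof}

\section{Few exceptional speeds}\label{secstr}

In this section $n$ is large and $V$ is as in Theorem \ref{thmC}. Write
$$D=[n]\setminus V,\qquad X=V\setminus[n],\qquad\ell=|D|=|X|,$$
and write each $x\in X$ as $p_x/q_x$ in lowest terms. A speed $v$ \emph{covers} the time $t$ if $\norm{vt}<1/n$. By hypothesis, every time is covered by a speed in $V$.

\subsection{A covering inequality}
Each missing speed $r$ opens many gaps. We show that a new speed, however large, covers only a bounded number of them on average, unless it is a small multiple of $r$ or a fractional analogue of one.

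Let $r\in D$ with $j\ge1$. Let $\tau\ge2$, and suppose that $\tau=2$ or $r>n/2$. Let $C$ be a set of integers coprime to $r$ in the interval $(j,\min(n,3\tau j/4)]$. The \emph{test times} for $(r,\tau,C)$ are
$$t=\frac ar+\frac{\sigma}{rn},\qquad\text{where } c\in C,\quad a\in\mathbb{Z},\quad ac\equiv-1\pmod r,\quad\frac1\tau\le\sigma\le\frac4{3\tau}.$$
By Lemma \ref{gap} with $L=n$, every test time is covered by a speed in $X$. For $Y\subseteq X$, put
$$Y(r,\tau)=\{x\in Y:r\mid p_x,\ x<\tau r\},\qquad W_Y(r,\tau)=\sum_{x\in Y(r,\tau)}\frac1{q_x}.$$
Let $\rho_Y(r,\tau)$ be the density of the integers divisible by none of the $q_x$ with $x\in Y(r,\tau)$.

\begin{lemma}\label{cover}
If every test time for $(r,\tau,C)$ is covered by a speed in $Y\subseteq X$, then
$$\rho_Y(r,\tau)\,|C|\le16\,|Y|\,\frac rn.$$
\end{lemma}

\begin{proof}
Fix $c\in C$ and let $M=\prod_{x\in X}q_x$. Choose $a$ uniformly among the residues modulo $rM$ with $ac\equiv-1\pmod r$. Independently, choose $\sigma$ uniformly in its interval. For $x=p/q\in Y$ we have $xt=(pa+p\sigma/n)/(qr)$. So $x$ covers $t$ exactly when there is an integer $i$ with
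\begin{equation}\label{event}
i\equiv-pa\pmod{qr}\qquad\text{and}\qquad\left|\frac{p\sigma}n-i\right|<R,\qquad\text{where }R=\frac{qr}n.
\end{equation}

If \eqref{event} holds with $i=0$, then $r\mid p$, $q\mid a$ and $x<r/\sigma\le\tau r$. In particular $x\in Y(r,\tau)$. The denominators of the elements of $Y(r,\tau)$ are coprime to $r$, so with probability $\rho_Y(r,\tau)$ none of them divides $a$. With at least this probability, then, \eqref{event} holds for some $x\in Y$ and some $i\ne0$. It now suffices to show, for each $x\in Y$, that
\begin{equation}\label{sum}
\sum_{c\in C}\sum_{i\ne0}\mathbb{P}\big(\eqref{event}\text{ holds}\big)\le\frac{16r}n.
\end{equation}

Since $\gcd(p,q)=1$, the congruence in \eqref{event} has probability $1/q$ if $ic\equiv p\pmod r$, and probability $0$ otherwise. Put $g=\gcd(p,r)$. The elements of $C$ are distinct units modulo $r$. So $ic\equiv p\pmod r$ has no solution $c\in C$ unless $\gcd(i,r)=g$, and then it has at most $g$ solutions. Thus the left side of \eqref{sum} is at most $g/q$ times the expected number $N$ of nonzero multiples of $g$ at distance less than $R$ from $y=p\sigma/n$.

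The variable $y$ is uniform on an interval $[y_0,4y_0/3]$ with $y_0>0$. If $R\ge g/2$, then $N\le2R/g+1\le4R/g$. If $R<g/2$, any multiple $i$ that is counted satisfies $0<i<2y\le8y_0/3$. There are at most $8y_0/(3g)$ such multiples, and each is counted with probability at most $6R/y_0$. In both cases $N\le16R/g$, which gives \eqref{sum}.
\end{proof}

We need three lower bounds on $\rho_Y=\rho_Y(r,\tau)$. The union bound gives
\begin{equation}\label{rho1}
\rho_Y\ge1-W_Y(r,\tau).
\end{equation}
If $Y(r,\tau)$ contains no integer, then also
\begin{equation}\label{rho2}
\rho_Y\ge4^{-W_Y(r,\tau)}\qquad\text{and}\qquad\rho_Y\ge\frac1{\ell+1}.
\end{equation}
The first of these follows from the Heilbronn--Rohrbach inequality, since $1-z\ge4^{-z}$ for $0\le z\le1/2$. For the second, choose a prime factor of each denominator. The integers avoiding these primes have density at least $\prod_{i=2}^{\ell+1}(1-1/i)$. Note that $X(r,2)$ never contains an integer, because $r\notin X$.

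A speed $x$ belongs to $Y(r,2)$ only if $r=p_x/m$ for a positive integer $m<2q_x$. Hence
\begin{equation}\label{weight}
\sum_{r\in D}W_Y(r,2)\le2|Y|.
\end{equation}

Finally, suppose that $r\in D$ has $j\ge n^{1/20}$. Take $\tau=2$, and let $C$ be as large as possible. If $3j/2\ge n$, then $|C|=\varphi(r)$. Otherwise $|C|\ge\psi(r)/4$ by \eqref{sieve}. In both cases $|C|\ge\psi(r)r/(4n)$, so Lemma \ref{cover} gives
\begin{equation}\label{basic}
\rho_X(r,2)\,\psi(r)\le64\ell\qquad(r\in D,\ j\ge n^{1/20}).
\end{equation}

\subsection{Bounding the number of missing speeds}
The idea of the next proof is that almost all new speeds are used up as small multiples of missing ones. Such multiples cannot cover the test times for which $c$ has no small prime factor.

\begin{prop}\label{few}
If $\gamma_0$ is small enough and $n$ is large, then $\ell\le n^{1/10}$.
\end{prop}

\begin{proof}
Let $\eta>0$ be a small absolute constant, to be chosen at the end, and put
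$$\tau=\frac{64}{\eta^2},\qquad\delta=\frac{\eta}{2\tau}.$$
We take $\gamma_0$ small and $n$ large in terms of $\eta$. Implied constants do not depend on $\eta$. Suppose that $n^{1/10}<\ell\le\gamma_0n$.

\smallskip
\emph{Step 1: most missing speeds are close to $n$.} By \eqref{weight}, all but at most $\eta\ell$ elements $r\in D$ have $W_X(r,2)\le2/\eta$. If such an $r$ has $j>\delta n$, then \eqref{rho2} and \eqref{basic} give $\psi(r)\le B\ell$, where $B=64\cdot4^{2/\eta}$. By Lemma \ref{psi}, the number of these $r$ is $O(B^2\ell^2/(\delta n))$. This is at most $\eta\ell$ when $\gamma_0$ is small. The same lemma shows that $O(\eta\ell)$ integers $r\in[n]$ have $\psi(r)<\eta\ell$. Therefore
$$D_1=\{r\in D:j\le\delta n,\ \psi(r)\ge\eta\ell\}$$
has $(1-O(\eta))\ell$ elements. Each $r\in D_1$ has $j\ge\psi(r)\ge n^{1/20}$ and $r>n/2$.

\smallskip
\emph{Step 2: most new speeds are small multiples.} For $r\in D_1$, let $C$ consist of all integers coprime to $r$ in $(j,3\tau j/4]$. This interval lies in $(j,n]$, and \eqref{sieve} gives $|C|\ge\tau\psi(r)/4\ge16\ell/\eta$. By Lemma \ref{cover} and \eqref{rho1}, we get $W_X(r,\tau)\ge1-\eta$. Hence
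\begin{equation}\label{total}
\sum_{r\in D_1}W_X(r,\tau)\ge(1-O(\eta))\ell.
\end{equation}
Suppose that $x=p/q$ contributes to the term indexed by $r$. Then $m=p/r$ is an integer with $m<\tau q$ and
$$\frac pn\le m\le\frac p{(1-\delta)n}.$$
If such an $m$ exists, this interval has length at most $2\delta\tau q=\eta q$. So the total contribution of $x$ to \eqref{total} is at most $1/q+\eta$.

Let $Z$ be the set of speeds in $X$ of the form $mr'$, with $r'\in D_1$ and $m$ an integer satisfying $2\le m<\tau$. Put $Y=X\setminus Z$. The integers in $Y$ contribute nothing to \eqref{total}, and the other elements of $Y$ contribute at most $1/2+\eta$ each. The left side of \eqref{total} is thus at most $(1+\eta)\ell-|Y|/2$. It follows that $|Y|=O(\eta\ell)$.

\smallskip
\emph{Step 3: an uncovered time.} By Lemma \ref{psi}, there is an absolute $\epsilon>0$ such that at most $\ell/2$ integers $r\in[n]$ have $\psi(r)<\epsilon\ell$. By \eqref{weight}, at most $4|Y|$ elements $r\in D$ have $W_Y(r,2)>1/2$. So for small $\eta$ we can fix $r\in D_1$ with
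$$\psi(r)\ge\epsilon\ell\qquad\text{and}\qquad W_Y(r,2)\le1/2.$$
Let $C$ now be the set of integers in $(j,3j/2]$ that are coprime to $r$ and to every prime up to $\tau$. By \eqref{sieve} and Mertens' theorem, $|C|\gg\ell/\log\tau$.

We claim that no $x=mr'\in Z$ covers a test time for $(r,2,C)$. Otherwise \eqref{event} gives an integer $i$ with
$$ic\equiv x\equiv m(j-j')\pmod r\qquad\text{and}\qquad|x\sigma/n-i|<r/n.$$
The inequality implies $0\le i<\tau$. So $ic$ and $m(j-j')$ differ by at most $3\tau\delta n<r$, and they must be equal. Since $c$ is coprime to $m$, it divides $j-j'$. But $0\le j-j'<c$, so $r'=r$ and $i=0$. The inequality now reads $m\sigma<1$, which is false because $m\ge2$ and $\sigma\ge1/2$.

Thus Lemma \ref{cover} applies to $Y$, and with \eqref{rho1} it gives $|C|/2\le16|Y|$. We conclude that $1/\log(64/\eta^2)\ll\eta$. This is a contradiction when $\eta$ is small enough.
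\end{proof}

\subsection{Every new speed is an acceleration}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Proposition \ref{few}, we have $\ell(\ell+1)\le2n^{1/5}$. Let $r\in D$ with $r<n$. If $j\ge n^{1/4}$, then \eqref{rho2} and \eqref{basic} give $\psi(r)\le128n^{1/5}$, whereas $\psi(r)\gg n^{1/4}/\log n$. Hence $j<n^{1/4}$.

Now take $\tau=T$, and let $C$ consist of all integers coprime to $r$ in $(j,3Tj/4]\subseteq(j,n]$. By \eqref{sieve}, we have $|C|\gg n^{1/4}/\log n$, so $|C|>16\ell(\ell+1)$. Lemma \ref{cover} and \eqref{rho2} show that $X(r,T)$ contains an integer. This integer is $m_rr$ with $2\le m_r<T$.

These multiples are distinct. Indeed, $m_rr=m_{r'}r'$ implies
$$|m_r-m_{r'}|\,n=|m_rj-m_{r'}j'|<T^2<n,$$
so $m_r=m_{r'}$ and $r=r'$. If $n\notin D$, we have now accounted for all of $X$.

If $n\in D$, exactly one element $w\in X$ remains. We finish with the pre-jump of \cite{bienia}. The other speeds in $V$ are integers not divisible by $n$, because $0<m_rj<n$ for the multiples just found. So $w$ must cover $t=b+1/n$ for every $b\in\mathbb{Z}$. If $q_w\ge2$, its positions at these times are $q_w$ equally spaced points, and one of them is at distance at least $1/4$ from the origin. Therefore $w$ is an integer. Since it covers $t=1/n$, it is a multiple of $n$, and we put $m_n=w/n$.

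Setting $m_r=1$ for $r\notin D$ completes the proof.
\end{proof}

\section{The values below $1/n$}\label{secval}

Until Subsection \ref{subfinal}, let $V=\{m_rr:r\in[n]\}$ be as in Theorem \ref{thmC}, with $n$ large. Call $r\in[n]$ \emph{accelerated} if $m_r\ge2$. Write
$$s=m_n,\qquad\ML(V)=\frac1L,\qquad L=n+\theta,\qquad\theta>0.$$
Our goal is the following statement.

\begin{prop}\label{value}
We have $\ML(V)\in\A_n$.
\end{prop}

\subsection{The two closest runners}

\begin{lemma}\label{binding}
We have $\theta\le1/s$. If $1/\theta$ is not an integer, then $s<2T$, and there is an $r\in[n]$ whose multiplier $m=m_r$ satisfies
$$m\ge3,\qquad m>s,\qquad c(r)\le m(j+\theta).$$
\end{lemma}

\begin{proof}
Let $t=s/(ns+1)$. Then $\norm{vt}\ge t$ for $v\in[n-1]$ and for $v=sn$. For an accelerated $r<n$ we have
$$m_rrt=m_r-\frac{m_r(js+1)}{ns+1},$$
and the last fraction lies in $[t,1/2]$ because $m_rj<T^2$. Thus $\ML(V)\ge s/(ns+1)$, which means that $\theta\le1/s$.

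Assume that $1/\theta\notin\mathbb{Z}$, and now let $t$ be a time at which $\ML(V)$ is attained. There are distinct $u,u'\in V$ with $ut\equiv1/L$ and $u't\equiv-1/L$ modulo $1$, since otherwise a small change in $t$ would increase the loneliness. As $(u+u')t$ is an integer, so is $h=(u+u')/L$. Hence
$$\kappa=u+u'-nh=\theta h$$
is a positive integer, and our assumption gives $\kappa\ge2$. Also $h<(u+u')/n<s+2T$. Thus $2\le\kappa\le h/s<1+2T/s$. This gives $s<2T$, and then $\kappa\le h<4T$.

If both $u$ and $u'$ come from unaccelerated runners, then $u+u'<2n$. So $h=1$ and $\kappa=\theta\le1$, a contradiction. If both come from accelerated runners, say $u=m(n-j)$ and $u'=m'(n-j')$, then $n$ divides $\kappa+mj+m'j'$. This is also impossible, since that number lies strictly between $0$ and $4T+4T^2<n$.

After replacing $t$ by $-t$ if necessary, we may therefore assume that $u=c\in[n]$ and $u'=mr$, where $r$ is accelerated and $m=m_r$. The equation $c=(h-m)n+\kappa+mj$ forces $h=m$. Hence
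$$\theta=\frac\kappa m,\qquad c=m(j+\theta),\qquad mr+c=mL.$$
From $\kappa\ge2$ and $\theta\le1/s$ we get $m\ge2s$. Moreover $m\ge3$, since $m=2$ would give $\theta=1$.

Write $ct=b+1/L$ with $b\in\mathbb{Z}$. The integer $mrt+1/L$ equals $m(rb+1)/c$, so $c$ divides $m(rb+1)$. Thus $e=\gcd(c,rb+1)$ is coprime to $r$ and satisfies $e\ge c/m>j$. It follows that $c(r)\le e\le c$.
\end{proof}

It remains to prove the reverse inequality $c(r)\ge m(j+\theta)$. If $r$ were the only accelerated runner, this would follow from Lemma \ref{gap}. The difficulty is that other accelerated runners might cover the gaps left by $r$.

\subsection{Interaction between accelerated runners}
In this subsection we assume that $s<2T$, so every multiplier is less than $2T$. The covering property then has a simple arithmetic form.

\begin{lemma}\label{local}
Let $c\le4T^2$ be a positive integer, let $r$ be an integer coprime to $c$, and let $\zeta$ be a real number with $n-T\le\zeta<L$. Then there is an $r'\in[n]$ whose multiplier $m'=m_{r'}$ satisfies
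$$c\mid m'(r'-r)\qquad\text{and}\qquad|r'-\zeta|<\frac c{m'}.$$
\end{lemma}

\begin{proof}
Choose $b$ with $br\equiv-1\pmod c$, and let $t=(b+1/\zeta)/c$. Some speed $x=m'r'$ has $\norm{xt}\le1/L<1/\zeta$. So there is an integer $M\equiv-xb\pmod c$ with $|x-M\zeta|<c$. The congruence can be written as $x\equiv Mr\pmod c$. It suffices to prove that $M=m'$.

If $r'$ is accelerated, then $|r'-\zeta|\le T+1$. Hence $|M-m'|\,\zeta<c+2T(T+1)<\zeta$, and $M=m'$. If $r'$ is not accelerated, then $x\le n$, so $M\in\{0,1\}$. The case $M=0$ would give $0<x<c$ and $c\mid x$. Thus $M=1=m'$.
\end{proof}

\begin{lemma}\label{primes}
If $j\ge2$ and $m_r\ge3$, then every prime $P$ with $j<P<2j$ divides $r$.
\end{lemma}

\begin{proof}
Lemma \ref{local} with $c=1$ and $\zeta=n-1/2$ shows that one of $n-1$ and $n$ is not accelerated. Now let $\zeta$ be that integer. Then $\zeta-r\ge j-1\ge P/3\ge P/m_r$.

Suppose that $P\nmid r$, and take $r'$ from Lemma \ref{local} with $c=P$. If $P\mid m'$, then $|r'-\zeta|<1$. So $r'=\zeta$ and $m'=1$, which is absurd. Hence $r'\equiv r\pmod P$. Since $r+P>n$, either $r'=r$ or $r'\le r-P$. Both contradict $|r'-\zeta|<P/m'$.
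\end{proof}

\begin{prop}\label{nohelp}
If $m=m_r$ satisfies $m\ge3$ and $m>s$, then $c(r)\ge m(j+\theta)$.
\end{prop}

\begin{proof}
Suppose not, and choose a counterexample $r$ with $m$ as large as possible. Since $m>s$, we have $j\ge1$. Call a positive integer $c$ \emph{bad} if it is coprime to $r$, if $c<m(j+\theta)$, and if $r+c$ is not an unaccelerated element of $[n]$. Then $c(r)$ is bad, and so is every integer in $(j,mj]$ that is coprime to $r$.

\smallskip
\emph{Step 1: the runner attached to a bad number.} Given a bad $c$, apply Lemma \ref{local} with $\zeta=r+c/m<L$. We obtain $r'$ and $m'$. Put $\Delta=r'-r=j-j'$. Then
$$i=\frac{m'\Delta}c\quad\text{is an integer, and}\quad\left|i-\frac{m'}m\right|<1.$$
So $i\ge0$. We cannot have $i=0$, since then $r'=r$ and $m'=m$. If $i=1$, then $c=m'\Delta$, and $m'\ge2$ because $c$ is bad. In that case $\Delta$ is a smaller bad number, and $\Delta\le j$.

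Suppose that $i\ge2$. Then $m'>m(i-1)$, so
\begin{equation}\label{e1}
m'>m\qquad\text{and}\qquad m'\ge3i-2\ge4.
\end{equation}
In particular $m'>s$, so $j'\ge1$ and $j\ge2$. By the maximality of $m$, we have $c(r')>m'j'$. Every prime up to $m'$ has a power in $(j',m'j']$, so
\begin{equation}\label{e2}
\text{every prime up to $m'$ divides $r'$.}
\end{equation}
By Bertrand's postulate there is a prime $P$ with $j<P<2j$. It divides $r$ by Lemma \ref{primes}. It does not divide $r'$, since $0<\Delta<P$. Thus $c(r')\le P$, and
\begin{equation}\label{e3}
m'j'\le2j-2.
\end{equation}
Combining \eqref{e1} and \eqref{e3} gives
\begin{equation}\label{e4}
c=\frac{m'j-m'j'}i>\frac{3(m'-2)}{m'+2}\,j\ge j.
\end{equation}

The least bad number must have $i\ge2$, so it exceeds $j$. Consequently the case $i=1$ never occurs, and \eqref{e1}--\eqref{e4} hold for every bad number.

\smallskip
\emph{Step 2: $r$ is divisible by $6$.} Suppose that $p\in\{2,3\}$ does not divide $r$. Let $c$ be a power of $p$ in $(j,3j]$, which is a bad number. By \eqref{e2} we have $p\mid r'$, so $p\nmid\Delta$. Hence $c\mid m'$ and $\Delta\le i$. As $m'\ge c>j$, inequality \eqref{e3} forces $j'=1$. Therefore
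$$j-1=\Delta\le i\le\frac{m'+2}3\le\frac{2j}3,$$
so $j\le3$. Together with $4\le m'\le2j-2$, this gives $j=3$ and $m'=c=4$. Then $p=2=\Delta$, which contradicts $p\nmid\Delta$.

\smallskip
\emph{Step 3: a smaller integer coprime to $r$.} Now take $c=c(r)$. Both $r$ and $r'$ are multiples of $6$, so $6\mid\Delta$, while $c$ is coprime to $6$. Put $e=\gcd(c,\Delta)$ and $b=\Delta/e$. Then $6\mid b$, and $b\mid i$ because $ic=m'\Delta$. Hence $m'\ge16$ by \eqref{e1}. Inequalities \eqref{e3} and \eqref{e4} now give $\Delta>7j/8$ and $c>2j$.

Consider
$$c^*=e(2b-1)=2\Delta-e.$$
Since $e\le\Delta/6$, we have $j<c^*<2j<c(r)$. The factor $e$ is coprime to $r$, as it divides $c$. Let $p$ be a prime dividing $2b-1$. Then $p\le2i-1\le m'$, so $p\mid r'$ by \eqref{e2}. If $p$ also divided $r$, it would divide $\Delta=eb$ and hence $e$, which is impossible. So $c^*$ is coprime to $r$. This contradicts the definition of $c(r)$.
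\end{proof}

\begin{proof}[Proof of Proposition \ref{value}]
If $\theta=1/h$ for an integer $h$, then $\ML(V)=h/(nh+1)\in\A_n$. Otherwise, Lemma \ref{binding} and Proposition \ref{nohelp} give $r$ and $m$ with $c(r)=m(j+\theta)$. Since $0<\theta\le1$, we have $mj<c(r)\le m(j+1)$. Finally $L=r+c(r)/m$, so $\ML(V)=m/(mr+c(r))\in\A_n$.
\end{proof}

\subsection{Speeds up to $2n$}\label{subfinal}
Theorem \ref{thmC} and Proposition \ref{value} already prove Theorem \ref{thmB} with $\{d,\ldots,nd\}$ in place of $\{d,\ldots,2nd\}$. To double the length of the progression, we use the following result.

\begin{theorem}[Dumitru and Nacu {\cite[Theorem 1.2]{dn}}]\label{thmDN}
Let $n$ tend to infinity along a sequence, and let $B_n$ be a set of $n-1$ positive integers with $|B_n\setminus[2n]|=o(n)$. Suppose that the measure of
$$\{t\in[0,1]:\norm{vt}>1/n\text{ for all }v\in B_n\}$$
tends to $0$. Then $\min_{g\in\{1,2\}}|B_n\setminus\{g,2g,\ldots,(n-1)g\}|=o(n)$.
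\end{theorem}

\begin{proof}[Proof of Theorem \ref{thmB}]
Suppose that the theorem fails. After dividing by $d$, we obtain sets $V_n$ of $n$ positive rationals, for a sequence of $n$ tending to infinity, such that
$$|V_n\setminus[2n]|=o(n),\qquad\ML(V_n)<1/n,\qquad\ML(V_n)\notin\A_n.$$
Choose $B_n\subseteq[2n]$ with $n-1$ elements and $|V_n\setminus B_n|=o(n)$. Any time at which $\norm{vt}>1/n$ for all $v\in B_n$ is covered by a speed in $V_n\setminus B_n$. Over a common period of all the speeds, each speed covers a proportion $2/n$ of the times. So the measure in Theorem \ref{thmDN} is at most $2|V_n\setminus B_n|/n$, which tends to $0$.

It follows that, for some $g\in\{1,2\}$ depending on $n$, the set $g^{-1}V_n$ has $o(n)$ elements outside $[n]$. For large $n$, Theorem \ref{thmC} and Proposition \ref{value} apply to this set and give $\ML(V_n)\in\A_n$. This is the desired contradiction.
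\end{proof}

\section{Concluding remarks}\label{secend}

\subsection{The full conjecture}
Conjecture \ref{con2} for $n$ speeds implies Conjecture \ref{lrc} for $n-1$ speeds. Indeed, Kravitz \cite{kravitz} showed that every value of $\ML$ for $n-1$ speeds is an accumulation point of the values for $n$ speeds. On the other hand, the numbers $s/(ns+k)$ with $k\le n$ accumulate only at $1/n$. So removing the hypothesis of Theorem \ref{thmB} would prove the Lonely Runner Conjecture for all large $n$, and we have not been able to do this.

Our results do suggest what the answer should be.

\begin{conj}\label{con3}
For all sufficiently large $n$, every set $V$ of $n$ positive integers has $\ML(V)\in\A_n$ or $\ML(V)\ge1/n$.
\end{conj}

Small $n$ must be excluded, as the value $7/30$ of Fan and Sun does not lie in $\A_4$. By Theorem \ref{thmC} and Proposition \ref{value}, Conjecture \ref{con3} is reduced to an approximate statement: every set of $n$ speeds with $\ML<1/n$ has a dilate with at most $\gamma_0n$ elements outside $[n]$.

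\subsection{Future work}
We close with three questions.
\begin{enumerate}
\item Does the analogue of Theorem \ref{thmDN} hold for speeds up to $Cn$, with any fixed $C$ and finitely many dilates of $[n-1]$? The proof in Subsection \ref{subfinal} would then extend Theorem \ref{thmB} to progressions of length $Cn$.
\item How large can $\gamma$ be? Our proof gives no value, because Theorem \ref{thmDN} is proved by compactness. The constant $\gamma_0$ is effective but very small.
\item For each $n$, only finitely many elements of $\A_n$ have excess greater than $1$. Are $n=4$ and $n=6$ the only cases in which infinitely many values violate Conjecture \ref{con1}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bienia} W. Bienia, L. Goddyn, P. Gvozdjak, A. Seb\H{o}, and M. Tarsi. Flows, view obstructions, and the lonely runner. \emph{J. Combin. Theory Ser. B}, 72:1--9, 1998.

\bibitem{bp} T. Bohman and F. Peng. Coprime mappings and lonely runners. \emph{Mathematika}, 68, 2022.

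\bibitem{cordella} F. Cordella. Odd denominators in the Lonely Runner spectrum for six speeds. arXiv:2609.03444, 2026.

\bibitem{cusick} T. W. Cusick. View-obstruction problems. \emph{Aequationes Math.}, 9:165--170, 1973.

\bibitem{dn} B. Dumitru and M. Nacu. The lonely runner conjecture for speeds slightly above twice the number of runners. arXiv:2612.35780, 2026.

\bibitem{fansun} H. T. Fan and A. Sun. Amending the Lonely Runner Spectrum Conjecture. \emph{Electron. J. Combin.}, 33(1):\#P1.38, 2026.

\bibitem{giri} V. Giri and N. Kravitz. The structure of Lonely Runner spectra. arXiv:2304.01462, 2023.

\bibitem{gw} L. Goddyn and E. B. Wong. Tight instances of the lonely runner. \emph{Integers}, 6:\#A38, 2006.

\bibitem{heilbronn} H. Heilbronn. On an inequality in the elementary theory of numbers. \emph{Proc. Cambridge Philos. Soc.}, 33:207--209, 1937.

\bibitem{jain} V. Jain and N. Kravitz. Relative Lonely Runner spectra. arXiv:2411.12684, 2024.

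\bibitem{kravitz} N. Kravitz. Barely lonely runners and very lonely runners: a refined approach to the Lonely Runner Problem. \emph{Combin. Theory}, 1:\#17, 2021.

\bibitem{pomerance} C. Pomerance. Coprime matchings. \emph{Integers}, 22, 2022.

\bibitem{ramanujan} S. Ramanujan. A proof of Bertrand's postulate. \emph{J. Indian Math. Soc.}, 11:181--182, 1919.

\bibitem{refl} Reflections and lonely runners. Preprint, arXiv:2612.20846, 2026.

\bibitem{rohrbach} H. Rohrbach. Beweis einer zahlentheoretischen Ungleichung. \emph{J. Reine Angew. Math.}, 177:193--196, 1937.

\bibitem{tao} T. Tao. Some remarks on the lonely runner conjecture. \emph{Contrib. Discrete Math.}, 13(2):1--31, 2018.

\bibitem{wills} J. M. Wills. Zwei S\"atze \"uber inhomogene diophantische Approximation von Irrationalzahlen. \emph{Monatsh. Math.}, 71:263--269, 1967.

\bibitem{yi} H. Yi, K. Gill, R. Kim, and B. Bu. Barely lonely runners: four to seven speeds and short odd relations. arXiv:2610.40694, 2026.

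\bibitem{zhang} Y. Zhang. Tight instances of the Lonely Runner Conjecture: one-entry modifications and the growth of speeds. arXiv:2608.13599, 2026.

\end{thebibliography}

\end{document}
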